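\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\let\eps=\varepsilon
\newcommand{\ee}{\mathrm e}
\newcommand{\PP}{\mathbb P}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Spanning $r$-regular $r$-connected subgraphs for all values of $r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there is an absolute constant $n_0$ such that, for all $n\ge n_0$ and all $2\le r<n$ with $nr$ even, minimum degree $\frac{n+r-2}{2}$ forces a spanning $r$-regular $r$-connected subgraph in an $n$-vertex graph. Hahn-Klimroth, Parczyk and Person proved this for fixed $r$ and $n$ large in terms of $r$. We also show that in $r$-connected graphs minimum degree $\frac n2$ is enough for all $r\le(\frac14-o(1))n$.
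\end{abstract}

\maketitle

\section{Introduction}

By Dirac's theorem~\cite{Dirac}, a graph on $n\ge3$ vertices with minimum degree at least $\frac n2$ is Hamiltonian. Call a spanning $r$-regular subgraph an \emph{$r$-factor}. A Hamilton cycle is precisely a $2$-connected $2$-factor, and each of these two properties has been studied for larger $r$. Chartrand and Harary~\cite{CH} observed that minimum degree $\frac{n+r-2}{2}$ implies $r$-connectivity. Extending work of Katerinis~\cite{Kat}, Christofides, K\"uhn and Osthus~\cite{CKO} proved that minimum degree $\delta\ge\frac n2$ forces an $r$-factor for every even $r$ up to
\[
\rho(n,\delta)=\frac{\delta+\sqrt{n(2\delta-n)}}{2}\,.
\]

In connection with his work with Bang-Jensen~\cite{BJK}, Kriesell asked which minimum degree forces a $4$-connected $4$-factor. Hahn-Klimroth, Parczyk and Person~\cite{HPP} answered this for large graphs. They proved that minimum degree $\frac{n+r-2}{2}$ forces an $r$-connected $r$-factor if $nr$ is even and $n\ge n_0(r)$. Their proof uses the regularity and blow-up lemmas, so $r$ has to be minute compared with $n$. We are not aware of any later improvement. Our main result removes the dependence on $r$ altogether.

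\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that the following holds for all $n\ge n_0$ and all $2\le r<n$ with $nr$ even. Every $n$-vertex graph $G$ with $\delta(G)\ge\frac{n+r-2}{2}$ has an $r$-connected $r$-factor.
\end{theorem}

The degree condition is optimal for every $r$, as two cliques of almost equal size sharing $r-1$ vertices show. That example is not even $r$-connected. If we assume $r$-connectivity, then we need essentially no more degree than the theorem of Christofides, K\"uhn and Osthus does.

\begin{theorem}\label{thm:conn}
For every $\eps>0$ there is an $n_0$ such that the following holds for $n\ge n_0$. Let $G$ be an $n$-vertex graph with minimum degree $\delta\ge\frac n2$ and let $2\le r\le\rho(n,\delta)-\eps n$ with $nr$ even. If $G$ is $r$-connected, then it has an $r$-connected $r$-factor.
\end{theorem}

In particular, minimum degree $\frac n2$ suffices in an $r$-connected graph whenever $r\le(\frac14-\eps)n$. This strengthens~\cite{HPP} even for fixed $r\ge3$. The range of $r$ is optimal up to the term $\eps n$. Indeed, for $\frac n2<\delta\le n-2$ there is a join of an independent set and a regular graph that has minimum degree $\delta$ and no $r$-factor with $r>\rho(n,\delta)+1$, see~\cite[Section~2]{CKO}. This join is $\delta$-connected if the regular graph is chosen with connectivity equal to its degree.

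Our proofs use neither the regularity lemma nor the blow-up lemma. We have not computed $n_0$, and we leave open whether Theorem~\ref{thm:main} extends to all of the finitely many pairs $(n,r)$ with $n<n_0$.

\subsection{Organisation of the paper}
Section~\ref{sec:tools} contains two lemmas on moving edges in $r$-connected graphs. In Section~\ref{sec:overview} we divide the range of $r$ into three cases and deduce both theorems. Section~\ref{sec:extremal} prepares the extremal host graphs. The three cases are then proved in Sections~\ref{sec:sparse},~\ref{sec:linear} and~\ref{sec:complete}.

\section{Tools and Notation}\label{sec:tools}

Throughout, $V$ is a set of $n>r$ vertices. For a graph or multigraph $K$ on $V$ and not necessarily disjoint $X,Y\subseteq V$, let $e_K(X,Y)$ count the pairs $(x,y)\in X\times Y$ with $xy\in K$, with multiplicities. We write $N_K(X)$ for the set of vertices outside $X$ with a neighbour in $X$, and $N_K[x]=N_K(x)\cup\{x\}$. The notation $a\ll b$ means that $a>0$ is sufficiently small in terms of $b$. Constants hidden in $O(\cdot)$ are absolute.

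Besides the theorems of Dirac, K\H{o}nig, Menger and Vizing, we need the following result. An edge of an $r$-connected graph is \emph{critical} if its deletion destroys $r$-connectivity.

\begin{theorem}[Mader~\cite{Mader}]\label{thm:mader}
In an $r$-connected graph, every cycle of critical edges contains a vertex of degree $r$.
\end{theorem}

For disjoint non-empty $A,B\subseteq V$ put
\[
f_K(A,B)=n-|A|-|B|+e_K(A,B)\,.
\]
We call $(A,B)$ a \emph{separation} of $K$ if $e_K(A,B)=0$ and $|V\setminus(A\cup B)|<r$. Thus $K$ is $r$-connected if and only if it has no separation. In that case $f_K\ge r$, since each of $r$ internally disjoint paths from a vertex of $A$ to a vertex of $B$ uses a vertex outside $A\cup B$ or an $A$--$B$ edge. A pair with $f_K(A,B)=r$ is \emph{tight}. Comparing the contributions of each vertex and edge gives
\begin{equation}\label{eq:submod}
f_K(A\cap A',B\cup B')+f_K(A\cup A',B\cap B')\le f_K(A,B)+f_K(A',B')
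\end{equation}
whenever $A\cap A'$ and $B\cap B'$ are non-empty.

Part~\ref{it:disj} of the next lemma is an uncrossing argument of the kind used by Mader~\cite{Mader} and in work on splitting off edges~\cite{BBM,Jordan}. For a vertex $x$ of an $r$-connected graph $K$, call $(t,w)$ \emph{$x$-bad} if $t\in N_K(x)$, $w\notin N_K[t]$, and $K-xt+tw$ is not $r$-connected.

\begin{lemma}\label{lem:move}
Let $K$ be $r$-connected and $d_K(x)>r$.
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{it:disj} Let $(A,B)$ and $(A',B')$ be tight with $x\in A\cap A'$. If $x$ has distinct neighbours $t\in B$ and $t'\in B'$, then $B\cap B'=\emptyset$.
\item\label{it:bad} There are at most $n-r-2$ pairs that are $x$-bad.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:disj} Otherwise~\eqref{eq:submod} gives $f_K(A\cap A',B\cup B')\le r$. Since $f_K(\{x\},B\cup B')\ge d_K(x)>r$, we have $A\cap A'\ne\{x\}$. Deleting $x$ from $A\cap A'$ adds one vertex to the count and removes at least two edges from it. The resulting pair has $f_K<r$, a contradiction.

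\ref{it:bad} If $(t,w)$ is $x$-bad, then a separation of $K-xt+tw$ yields a tight pair $(A,B)$ of $K$ with $x\in A$, $t\in B$ and $w\notin A$. By~\eqref{eq:submod}, the tight pairs with $x\in A$ and $t\in B$ are closed under forming $(A\cap A',B\cup B')$. Hence one of them, $(A_t,B_t)$, satisfies $w\notin A_t$ for all $x$-bad pairs $(t,w)$. The set $V\setminus A_t$ has $|B_t|+r-e_K(A_t,B_t)$ vertices, of which at least $r+1-e_K(A_t,B_t)$ lie in $N_K[t]$. So there are at most $|B_t|-1$ choices for $w$. By~\ref{it:disj}, applied also to two equal pairs, the sets $B_t\setminus\{t\}$ are disjoint subsets of $V\setminus N_K[x]$. This set has at most $n-r-2$ vertices.
\end{proof}

Now let $x\ne y$ both have degree greater than $r$. Call a pair $(t,v)$ of distinct non-adjacent vertices outside $\{x,y\}$ \emph{blocked} if $xt,yv\in K$ and $K-xt-yv+tv$ is not $r$-connected.

\begin{lemma}\label{lem:cancel}
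Let $K$ be $r$-connected and let $x\neq y$ have degree greater than $r$.
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{it:adj} At most $2(n-r-2)$ blocked pairs $(t,v)$ satisfy $xv\in K$.
\item\label{it:twin} At most $5n^{3/2}$ blocked pairs $(t,v)$ satisfy $|N_K(t)\setminus N_K[v]|>\sqrt n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Discard the blocked pairs for which $(t,v)$ is $x$-bad or $(v,t)$ is $y$-bad. By Lemma~\ref{lem:move} there are at most $2(n-r-2)$ of these. For each remaining pair fix a separation $(A,B)$ of $K-xt-yv+tv$. Both $xt$ and $yv$ join $A$ to $B$, as the pair was not discarded, while $tv$ does not. So we may assume $x,y\in A$ and $t,v\in B$. The only $A$--$B$ edges of $K$ are $xt$ and $yv$. In particular $xv\notin K$, which proves~\ref{it:adj}.

For~\ref{it:twin} we count the triples $(t,v,w)$ in which $(t,v)$ is a remaining pair and $w\in N_K(t)\setminus N_K[v]$. At most $n^2$ have $w=x$, and in at most $n^2$ the pair $(v,w)$ is $y$-bad. For any other triple, $w\notin A$ and $K'=K-yv+vw$ is $r$-connected. Hence $(A,B)$ is tight in $K'$. As $t,v\in B$, Lemma~\ref{lem:move}\ref{it:disj} applied to $K'$ shows that $v$ and $w$ determine $t$. So there are at most $3n^2$ triples, and at most $3n^{3/2}+2n$ pairs as in~\ref{it:twin}.
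\end{proof}

\section{Proof overview}\label{sec:overview}

We distinguish three ranges of $r$.

\begin{proposition}[Sparse case]\label{prop:sparse}
There is a $c>0$ such that, for large $n$ and $3\le r\le cn$ with $nr$ even, every $r$-connected $n$-vertex graph $G$ with $\delta(G)\ge\frac n2$ has an $r$-connected $r$-factor.
\end{proposition}

\begin{proposition}[Linear case]\label{prop:linear}
Theorem~\ref{thm:conn} holds under the additional assumption $r\ge\eps n$.
\end{proposition}

\begin{proposition}[Almost complete case]\label{prop:complete}
If $\frac{16}{17}n\le r<n$ and $nr$ is even, then every $n$-vertex graph $G$ with $\delta(G)\ge\frac{n+r-2}2$ has an $r$-connected $r$-factor.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:conn}]
Theorem~\ref{thm:conn} follows from Dirac's theorem if $r=2$, from Proposition~\ref{prop:sparse} if $3\le r\le cn$, and otherwise from Proposition~\ref{prop:linear} with $\min\{c,\eps\}$ in place of $\eps$.

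In Theorem~\ref{thm:main}, any two non-adjacent vertices have at least $r$ common neighbours, so $G$ is $r$-connected. By Proposition~\ref{prop:complete} we may assume $r<\frac{16}{17}n$. As $\sqrt{n(r-2)}\ge r-2$, for large $n$ we have
\[
\rho(n,\delta(G))\ge\frac{n+r-2}{4}+\frac{r-2}{2}=r+\frac{n-r-6}{4}\ge r+\frac n{100}\,.
\]
Thus Theorem~\ref{thm:conn} applies with $\eps=\frac1{100}$.
\end{proof}

In the sparse case we fix a few long paths and complete them to an $r$-factor uniformly at random. Small sets then have large neighbourhoods, and the paths leave few enough large separations for a union bound. The probabilities are estimated with McKay's switching method~\cite{McKay}, which was applied to the connectivity of random regular graphs in~\cite{CFR,KSVW}.

In the other two cases we take an $r$-connected spanning subgraph with as few edges as possible. If it is not regular, Lemma~\ref{lem:move} lets us pass surplus degree from vertex to vertex, until Lemma~\ref{lem:cancel} allows us to save an edge.

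We now introduce the set-up shared by the sparse and linear cases.

\subsection{Frames}
Call $G$ \emph{$\alpha$-extremal} if there are $X,Y\subseteq V$ of size at least $(\frac12-\alpha)n$ with $e_G(X,Y)<\alpha n^2$. As in~\cite{HPP}, and in the tradition of~\cite{KSS}, an extremal graph with $\delta(G)\ge\frac n2$ is close to two cliques or contains an almost complete, almost balanced spanning bipartite graph. In both situations we fix some edges $F$ in advance, to correct a parity or an imbalance.

A \emph{frame} consists of edge-disjoint spanning subgraphs $F,\Gamma$ of $G$ with $\Delta(F)\le r$, a partition of $V$ into one or two \emph{parts}, and an involution $W\mapsto W^*$ on the parts. Vertices $u\in W$ and $v\in W^*$ are \emph{opposite}. Write $g(v)=r-d_F(v)$ and $g(W)=\sum_{v\in W}g(v)$. We require that every edge of $\Gamma$ joins opposite vertices, and that
\begin{equation}\label{eq:balance}
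g(W)\text{ is even if }W^*=W,\qquad g(W)=g(W^*)\text{ otherwise.}
\end{equation}
The \emph{trivial frame} has one part, $\Gamma=G$, and no edges in $F$.

\begin{definition}
A \emph{$\beta$-frame} is a frame with two parts $P,Q$ and the following properties. It has \emph{type I} if $P^*=P$ and \emph{type II} if $P^*=Q$.
\begin{enumerate}[label=\upshape(F\arabic*)]
\item\label{F1} Both parts have size $(\frac12\pm\beta)n$, we have $\delta(\Gamma)\ge(\frac14-\beta)n$, and $e_\Gamma(X,Y)\ge|X||Y|-\beta n^2$ for each part $W$ and all $X\subseteq W$, $Y\subseteq W^*$.
\item\label{F2} We have $e(F)\le\beta rn$. If $r<1000$, then $F$ is a forest, and otherwise $\Delta(F)\le0.6r$.
\item\label{F3} In type I, all edges of $F$ join $P$ to $Q$, and $F$ consists of a matching $M$ of size $r$ and at most one further edge.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:frame}
Let $1/n\ll\alpha\ll\beta$ and $3\le r\le\frac n4$ with $nr$ even. Every $\alpha$-extremal $r$-connected graph $G$ on $V$ with $\delta(G)\ge\frac n2$ has a $\beta$-frame.
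\end{lemma}

\subsection{Links}
Fix a frame. A \emph{$g$-factor} is a spanning subgraph $R\subseteq\Gamma$ with degrees $g$, so that $F\cup R$ is an $r$-factor of $G$. A loopless multigraph $R$ on $V$ is \emph{admissible} if all its edges join opposite vertices. For opposite vertices $u,v$, a \emph{$(u,v)$-link of length $\ell\ge1$} in $R$ is a sequence of oriented edges $x_1t_1,\dots,x_\ell t_\ell$ of $R$, whose $2\ell$ ends are distinct and lie outside $\{u,v\}$, such that
\[
ux_1,\ t_1x_2,\ \dots,\ t_{\ell-1}x_\ell,\ t_\ell v\ \in\ \Gamma\setminus R\,.
\]
If $uv\in R$, then \emph{switching} along the link replaces $uv$ and the edges $x_it_i$ by these $\ell+1$ edges. This preserves all degrees.

\begin{lemma}\label{lem:exist}
Suppose that $g(W)\ge2r$ for each part $W$, and that every admissible multigraph with degrees $g$ has a $(u,v)$-link for each of its edges $uv$. Then there is a $g$-factor.
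\end{lemma}

\begin{proof}
Give each vertex $v$ exactly $g(v)$ half-edges. If $W^*\ne W$, match those of $W$ to those of $W^*$. If $W^*=W$, list them vertex by vertex and match positions $i$ and $i+g(W)/2$. So an admissible multigraph with degrees $g$ exists. Choose one containing as many distinct edges of $\Gamma$ as possible. If it has an edge $uv$ that is multiple or not in $\Gamma$, then switching along a $(u,v)$-link of length $\ell$ gains $\ell+1$ distinct edges of $\Gamma$ and loses at most $\ell$. This is impossible.
\end{proof}

\section{Extremal Cases}\label{sec:extremal}

In this section we prove Lemma~\ref{lem:frame}. Take $X,Y$ of size $\lceil(\frac12-\alpha)n\rceil$ with $e_G(X,Y)<\alpha n^2$ and let $i=|X\cap Y|$. Every vertex has at least $\frac n2-2\alpha n-i$ neighbours in $X\cup Y$, so
\[
i\left(\tfrac n2-2\alpha n-i\right)\le e_G(X\cap Y,X\cup Y)<2\alpha n^2 .
\]
Hence $i=O(\alpha n)$ or $i=\frac n2-O(\alpha n)$. Put $P=X$ and $Q=V\setminus X$. In the first case $e_G(P,Q)=O(\alpha n^2)$ and we set $P^*=P$. In the second, $e_G(P,P)=O(\alpha n^2)$ and we set $P^*=Q$. Either way the minimum degree gives, for both parts $W$,
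\begin{equation}\label{eq:near}
|W|=\tfrac n2\pm O(\alpha n),\qquad e_G(W,W^*)\ge|W||W^*|-O(\alpha n^2)\,.
\end{equation}
So only $O(\alpha n)$ vertices have fewer than $\frac n4$ opposite neighbours. Move all of them to the other part. Then~\eqref{eq:near} still holds, and every vertex has at least $\frac n4-O(\alpha n)$ opposite neighbours. In both cases $\Gamma$ will consist of all edges of $G$ between opposite vertices, which gives~\ref{F1}.

\subsection{Extremal Case I}
Suppose $P^*=P$. Since $G$ is $r$-connected and $|P|,|Q|>r$, the $P$--$Q$ edges cannot be covered by fewer than $r$ vertices. By K\H{o}nig's theorem they contain a matching $M$ of size $r$. Every vertex in a part of size at most $\frac n2$ has a neighbour in the other part, so there are more than $r$ such edges. Let $F$ be $M$, together with one more $P$--$Q$ edge if $r|P|-r$ is odd. As $nr$ is even, \eqref{eq:balance} holds for both parts, and \ref{F2} and~\ref{F3} are clear.

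\subsection{Extremal Case II}
Suppose $P^*=Q$ and, by symmetry, $|P|=\frac n2+\tau$ with $\tau\ge0$. As long as $\tau\ge1$ and some vertex of $P$ has at least $\frac n4$ neighbours in $P$, move this vertex to $Q$. There are $O(\alpha n)$ moves, so the estimates above persist. Now $\delta(G[P])\ge\lceil\tau\rceil$, and $r\tau$ is an integer. It suffices to find $F\subseteq G[P]$ with exactly $r\tau$ edges and $\Delta(F)\le r$ that satisfies~\ref{F2}, because then $g(P)=r|P|-2r\tau=g(Q)$. Note that $r\tau\le\beta rn$.

If $\tau=0$, we take no edges. If $\tau=\frac12$, then $G[P]$ has no isolated vertices and thus contains a forest with at least $|P|/2$ edges, of which we take $\frac r2$. So let $\tau\ge1$, in which case $\Delta(G[P])<\frac n4$.

For $r<1000$ we build $F$ greedily. Suppose that $F$ is a forest with $\Delta(F)\le r$ and fewer than $r\tau$ edges, and let $Z$ be its set of vertices of degree $r$. Then $(r-1)|Z|\le e(F)$, so $|Z|\le\frac32\tau$ and at most $\frac38\tau n$ edges of $G[P]$ meet $Z$. At least $\frac n2-2r\tau>\frac38n$ vertices of $P$ are isolated in $F$, and each has at least $\tau$ neighbours in $P$. One of them therefore has a neighbour in $P\setminus Z$, and we add this edge.

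Let $r\ge1000$. For $0\le\theta\le1$, every graph $J$ has a subgraph with at least $\theta e(J)$ edges and maximum degree at most $\theta\Delta(J)+2$: take the $\lceil\theta(\Delta(J)+1)\rceil$ largest colour classes in Vizing's theorem. Let each vertex of $P$ select $\lceil\tau\rceil$ incident edges of $G[P]$, and let $J_i$ consist of the edges selected exactly $i$ times. Apply the observation to $J_1$ with $\theta=2r/n$ and to $J_2$ with $\theta=4r/n$. The union of the two subgraphs has at least
\[
\tfrac{2r}n\big(e(J_1)+2e(J_2)\big)=\tfrac{2r}n\lceil\tau\rceil|P|\ge r\tau
\]
edges and maximum degree at most $\frac r2+\frac{4r}n\lceil\tau\rceil+4\le0.6r$. Any $r\tau$ of its edges will do. This proves Lemma~\ref{lem:frame}.\qed

\section{Sparse Case}\label{sec:sparse}

We prove Proposition~\ref{prop:sparse} by running one argument with two sets of constants. For graphs with a $\beta$-frame we use
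\[
1/n\ll c\ll\beta\ll\lambda\ll\sigma\ll\mu=10^{-7}.
\]
Lemma~\ref{lem:frame} provides an $\alpha$ for this $\beta$. For graphs that are not $\alpha$-extremal we use the trivial frame and new constants
\[
1/n\ll c\ll\lambda\ll\sigma\ll\mu=\alpha^3/200,
\]
and we read $\beta$ as $0$. The proposition holds with the smaller of the two values of $c$.

\smallskip
\noindent\textbf{Step 1. Fixing paths.}
Let $U$ be the set of ends of edges of $F$ if $r<1000$, and $U=\emptyset$ otherwise. Then $|U|\le2000\beta n$. We choose a subgraph $L\subseteq\Gamma$ consisting of $p\le1+O(\sqrt\beta\,n)$ disjoint paths that cover $V$, where single vertices count as paths. For the trivial frame, $L$ is a Hamilton path.

In type I, first use $\delta(\Gamma)\ge\frac n5$ to grow $2r$ disjoint paths greedily in $\Gamma$. Each has $s=\lfloor\frac n{10r}\rfloor$ vertices, starts at an end of an edge of $M$, and otherwise avoids $U$. With $M$ they form $r$ disjoint paths, the \emph{bridges}, each having $s$ vertices in both parts.

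In both types, cover the remaining vertices outside $U$ by as few disjoint paths of $\Gamma$ on these vertices as possible. Ends of different paths are then non-adjacent in $\Gamma$. In type~I, \ref{F1} shows that there are at most $\sqrt\beta\,n$ such paths in each part. In type~II, the number of paths with both ends in $P$ and the number with both ends in $Q$ differ by $O(\beta n)$. So we can pick one end of each path such that the picked sets $X\subseteq P$ and $Y\subseteq Q$ differ in size by $O(\beta n)$. By~\ref{F1} we have $|X||Y|\le\beta n^2$, so there are $O(\sqrt\beta\,n)$ paths. Finally, add the uncovered vertices of $U$ as single-vertex paths.

Put $F'=F\cup L$ and $\Gamma'=\Gamma\setminus L$. Then $\Delta(F')\le r$, and $F'$ is a forest if $r<1000$. As the edges of $L$ join opposite vertices, $(F',\Gamma')$ is again a frame. For the rest of this section, $g$, links and $g$-factors refer to this frame. Note that
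\begin{equation}\label{eq:g}
g(v)\ge r/3\qquad\text{for all }v\notin U .
\end{equation}

\smallskip
\noindent\textbf{Step 2. A random completion.}

\begin{claim}\label{cl:links}
An admissible multigraph $R$ with degrees $g$ has at least $\mu r^2n^2$ $(u,v)$-links of length $2$ for any opposite vertices $u,v$.
\end{claim}

\begin{proof}
Let $X=N_{\Gamma'}(u)$ and $T=\{t:e_R(\{t\},X)\ge h\}$, where $h=\alpha(r-2)/2$ for the trivial frame and $h=r/30$ otherwise. Define $T'$ in the same way from $v$.

For the trivial frame, $g=r-2$ except at the two ends of $L$, where $g=r-1$. So
\[
(r-2)(\tfrac n2-2)\le e_R(V,X)\le(r-2)|T|+2+hn\,.
\]
Hence $T$, and likewise $T'$, has size at least $(\frac12-\alpha)n$, and $e_{\Gamma'}(T,T')\ge\alpha n^2/2$. For a $\beta$-frame, \eqref{eq:g} gives $rn/15\le e_R(V,X)\le r|T|+hn$. Hence $|T|,|T'|\ge n/30$, and $e_{\Gamma'}(T,T')\ge n^2/1000$ by~\ref{F1}.

In both cases there are at least $h^2e_{\Gamma'}(T,T')\ge2\mu r^2n^2$ pairs of oriented edges $x_1t_1,x_2t_2$ of $R$ with $ux_1,t_1x_2,t_2v\in\Gamma'$. Since $\Delta(R)\le r$, only $O(r^3n)$ of them repeat a vertex, meet $\{u,v\}$, or have one of these three edges in $R$. The claim follows as $r\le cn$.
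\end{proof}

By Lemma~\ref{lem:exist} there is a $g$-factor. Let $R$ be a uniformly random $g$-factor and let $H=F'\cup R$, which is an $r$-factor of $G$. Put $\kappa=2\ee/\mu$.

\begin{claim}\label{cl:spread}
Let $E$ be a set of pairs of vertices and let $1\le q\le\mu rn/10$ be an integer. Then
\[
\PP\big(|R\cap E|\ge q\big)\le\Big(\frac{\kappa r|E|}{qn}\Big)^q .
\]
The same holds if we condition on the edges of $R$ at one vertex that lies in no pair of $E$.
\end{claim}

\begin{proof}
Let $E_0$ be a set of at most $\mu rn/8$ pairs and let $uv\notin E_0$. In a $g$-factor containing $E_0+uv$, at most $4|E_0|rn$ $(u,v)$-links of length $2$ use an edge of $E_0$. So at least $\mu r^2n^2/2$ switchings lead to a $g$-factor containing $E_0$. Each $g$-factor arises in at most $r^3n$ ways, since the switching is determined by the new edges $ux_1$, $t_1x_2$ and $t_2v$. Therefore
\[
\PP(E_0+uv\subseteq R)\le\frac{2r}{\mu n}\,\PP(E_0\subseteq R)\,.
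\]
Apply this $q$ times, starting from $E_0=\emptyset$ or from the prescribed edges at the vertex, and sum over the at most $(\ee|E|/q)^q$ subsets of $E$ of size $q$.
\end{proof}

\begin{claim}\label{cl:hit}
If $E$ is a set of at least $\lambda n^2$ edges of $\Gamma'-U$, then $\PP(R\cap E=\emptyset)\le2^{-\lambda^2n}$.
\end{claim}

\begin{proof}
Orient each edge of $E$ arbitrarily, and let $\Omega_j$ be the set of $g$-factors with exactly $j$ edges in $E$. Let $j\le J=\lambda\mu rn/1000$ and $R\in\Omega_j$. Choose $ab\in E$, then $u\in N_R(a)$ and $v\in N_R(b)$, and then a $(u,v)$-link $x_1t_1,x_2t_2$. By~\eqref{eq:g} and Claim~\ref{cl:links} this gives at least $\lambda\mu(rn)^4/9$ quadruples $(au,x_1t_1,x_2t_2,vb)$ of oriented edges of $R$. Of these, $O(r^5n^3)$ repeat a vertex or have $ab\in R$, and at most $8j(rn)^3$ include an edge of $E$. At least $\lambda\mu(rn)^4/10$ quadruples remain.

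Replacing a remaining quadruple by $ab,ux_1,t_1x_2,t_2v$ yields a member of $\Omega_{j+1}\cup\dots\cup\Omega_{j+4}$, and each member arises in at most $(j+4)(rn)^3$ ways. Hence
\[
|\Omega_j|\le\frac{40(j+4)}{\lambda\mu rn}\max_{1\le i\le4}|\Omega_{j+i}|\le\frac12\max_{1\le i\le4}|\Omega_{j+i}|\,.
\]
Starting at $j=0$, we can apply this at least $J/4\ge\lambda^2n$ times.
\end{proof}

\smallskip
\noindent\textbf{Step 3. Small sets.}
Let $H^-=H\setminus F$ if the frame has type I and $r\ge1000$, and let $H^-=H$ otherwise. Then $\delta(H^-)\ge r-2$.

\begin{claim}\label{cl:small}
With probability $1-o(1)$, every set $A$ with $2\le|A|\le\sigma n$ has $|N_{H^-}(A)|\ge r$.
\end{claim}

\begin{proof}
Consider a set $A$ violating the claim, and write $a=|A|$ and $S=N_{H^-}(A)$.

First let $r\ge1000$. For $v\in A$ there is a set $D$ of size $a$ with $A\cup S\subseteq N_{H^-}[v]\cup D$. By~\eqref{eq:g}, at least $(a-1)(\frac r3-1)/2\ge ar/16$ edges of $R-v$ meet $A$. All of them are among the at most $a(a+r)$ pairs that join $A\setminus\{v\}$ to $(N_{H^-}(v)\cup D)\setminus\{v\}$. Fix $v$, $A$ and $D$, condition on the edges of $R$ at $v$, and put $z=(a+r)/n\le2\sigma$. By Claim~\ref{cl:spread} this event has probability at most
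\[
(16\kappa z)^{\lceil ar/16\rceil}\le z^{ar/32}\le(z/r)^{4a}\le(a/n)^{4a}.
\]
Here we used $z^{r/32-4}\le10^{4-r/32}\le r^{-4}$ and $a+r\le ar$. There are at most $n(\ee n/a)^{2a}$ choices for $v$, $A$ and $D$. The total probability is thus at most
\[
\sum_{2\le a\le\sigma n}n(\ee a/n)^{2a}\le n^2(2\ee/n)^4=o(1)\,.
\]

Next let $r<1000$ and $a\ge3r^2$. The set $A$ is a union of some number $j\le a$ of components of the forest $F'-S$, so $F'[A]$ has $a-j$ edges. The graph $H[A]$ has at least $(ra-r^2)/2\ge4a/3$ edges. Hence $R[A]$ has at least $j+a/3$ edges. For a given $A$, Claim~\ref{cl:spread} bounds the probability of this by $(3\kappa ra/n)^{j+a/3}$. There are at most $n^r\binom nj\le n^r\ee^a(n/a)^j$ choices for $S$ and $A$. Summing over $j$ gives at most $n^r(\kappa'a/n)^{a/3}$, where $\kappa'$ depends only on $\mu$. This bound decreases with $a$ for $a\le\sigma n$, so its sum over $a$ is at most $n^{r+1}(3r^2\kappa'/n)^{r^2}=o(1)$.

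Finally let $r<1000$ and $a<3r^2$, and put $Z=A\cup S$. At least $(ra+|S|)/2$ edges of $H$ meet $A$. As $|S|<r$, this exceeds $|Z|$ unless $(r,a)=(3,2)$, in which case at least $5>|Z|$ edges meet $A$. So if the forest $F'[Z]$ has $j$ components, then $R[Z]$ has at least $j+1$ edges. Since $|Z|$ and $\Delta(F')$ are bounded, there are $O(n^j)$ such sets $Z$, each with probability $O((\kappa/n)^{j+1})$. The total is again $o(1)$.
\end{proof}

\smallskip
\noindent\textbf{Step 4. Large sets.}
Deleting fewer than $r$ vertices from $L$ leaves at most $p+r$ paths. Hence $F'$ has at most
\[
(\ee n/r)^r\,2^{p+r}\le2^{\lambda^2n/2}
\]
separations. By Claim~\ref{cl:hit} and a union bound, we can fix $R$ such that the conclusion of Claim~\ref{cl:small} holds and $R$ has an $A$--$B$ edge for every separation $(A,B)$ of $F'$ with
\begin{equation}\label{eq:rich}
e_{\Gamma}(A\setminus U,B\setminus U)\ge\lambda n^2 .
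\end{equation}
Note here that all $A$--$B$ edges of $\Gamma$ lie in $\Gamma'$.

Suppose that $H$ has a separation $(A,B)$, and let $S=V\setminus(A\cup B)$. Since $H$ is $r$-regular we have $|A|,|B|\ge2$, and so $|A|,|B|>\sigma n$. We reach a contradiction by verifying~\eqref{eq:rich}.

For the trivial frame, assume $|A|\le|B|$. If $|A|\ge(\frac12-\alpha)n$, then $e_G(A,B)\ge\alpha n^2$. Otherwise every vertex of $A$ has at least $\alpha n-r\ge\alpha n/2$ neighbours in $B$. In both cases~\eqref{eq:rich} holds.

For a $\beta$-frame it suffices to show that one side, say $A$, has at least $\sigma n/10$ vertices in each part. Indeed, $B$ has at least $\sigma n/2$ vertices in some part, and then~\ref{F1} gives~\eqref{eq:rich}.

In type I, some bridge avoids $S$, and we may assume that it lies in $A$. So $|A\cap W|\ge s$ for both parts $W$. If $r<1000$, then $s>\sigma n$. If $r\ge1000$, then $s\ge2$ and $N_{H^-}(A\cap W)\subseteq S$, so $|A\cap W|>\sigma n$ by Claim~\ref{cl:small}.

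In type II, let $W$ be a part with $|A\cap W|\ge\sigma n/2$. By~\eqref{eq:g}, at least $r\sigma n/8$ edges of $R$ leave $A\cap W$, and they end in $(A\cap W^*)\cup S$. Hence $|A\cap W^*|\ge\sigma n/8-r\ge\sigma n/10$.

So $H$ is $r$-connected, which proves Proposition~\ref{prop:sparse}.\qed

\section{Linear Case}\label{sec:linear}

In this section we prove Proposition~\ref{prop:linear}. Choose
\[
1/n\ll\mu\ll\gamma\ll\alpha\ll\beta\ll\eps
\]
and write $\omega=\sqrt{n(2\delta-n)}$. As $\omega\le\delta$, our assumptions give
\begin{equation}\label{eq:range}
r\ge\eps n,\qquad\delta+\omega-2r\ge2\eps n,\qquad\delta-r\ge\eps n\,.
\end{equation}

\smallskip
\noindent\textbf{Step 1. The frame.}
If $G$ is not $\alpha$-extremal, we use the trivial frame. Otherwise, let $X,Y$ witness extremality. Some vertex of $X$ has at most $3\alpha n$ neighbours in $Y$, so $\delta\le(\frac12+4\alpha)n$. It follows that $r\le(\frac14-\frac\eps2)n$, and we use a $\beta$-frame from Lemma~\ref{lem:frame}. In both cases $\delta(\Gamma)\ge r+\eps n/4$ and $g\ge0.4r$.

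Moreover, $F\cup\Gamma$ is $r$-connected. To check this for a $\beta$-frame, delete fewer than $r$ vertices. Every remaining vertex keeps at least $\eps n/4$ neighbours in $\Gamma$, so by~\ref{F1} any two remaining opposite vertices are still joined by a path. In type I an edge of $M$ also survives.

\smallskip
\noindent\textbf{Step 2. Finding links.}

\begin{claim}\label{cl:mix}
Let $R$ be an admissible multigraph with $d_R\ge g$ and $\sum_x(d_R(x)-g(x))\le2n$. Let $u,v$ be opposite vertices of degree at most $r+\eps n/8$ in $R$. Then, for some $\ell\le2/\gamma$, there are at least $\mu n^{2\ell}$ $(u,v)$-links of length $\ell$.
\end{claim}

\begin{proof}
Let $u\in W$ and $D=\Gamma\setminus R$, so that $d_D(u),d_D(v)\ge\eps n/8$. Starting with $X_1=N_D(u)$, define
\begin{align*}
T_i&=\{t\in W:e_R(\{t\},X_i)\ge\gamma n\},\\
X_{i+1}&=X_i\cup\{x\in W^*:e_D(\{x\},T_i)\ge\gamma n\}\,.
\end{align*}
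For some $k\le2/\gamma$ we have $|X_{k+1}\setminus X_k|\le\gamma n$. Put $X=X_k$, $T=T_k$ and $Y=W^*\setminus X$. Then $e_D(T,Y)\le2\gamma n^2$ and
\[
e_R(T,Y)=\sum_{t\in T}d_R(t)-\sum_{x\in X}d_R(x)+e_R(W\setminus T,X)\,.
\]
The last term is at most $\gamma n^2$, and $\sum_{x\in V}|d_R(x)-r|\le2e(F)+2n$. Therefore
\begin{equation}\label{eq:closed}
e_\Gamma(T,Y)\le r(|T|-|X|)+\xi n^2,
\end{equation}
where $\xi=4\gamma$ for the trivial frame and $\xi=5\beta$ otherwise. In particular,
\begin{equation}\label{eq:T}
|T|\ge|X|-\xi n/\eps\ge\eps n/32\,.
\end{equation}
We show that $|Y|\le\eps n/32$. Suppose not.

For a $\beta$-frame let $h=|W^*|\ge2r$. From $(|T|-|X|)h=|T||Y|+|X|(|T|-h)$ we get $|T|-|X|\le|T||Y|/h+2\beta n$. Now~\ref{F1} and~\eqref{eq:closed} give $\frac12|T||Y|\le8\beta n^2$, a contradiction.

For the trivial frame let $a\ge b$ be the sizes of $T$ and $Y$ in some order, and let $s=n-a$. Then $|T|-|X|=b-s$ and $e_G(T,Y)\ge b(\delta-s)$. So~\eqref{eq:closed} gives
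\begin{equation}\label{eq:phi}
b(\delta-r-s)+rs\le\xi n^2 .
\end{equation}
If $s\le\delta-r$, the left side is at least $\min\{b,r\}(\delta-r)\ge\eps^2n^2/32$, which is impossible. So $s>\delta-r$, and~\eqref{eq:phi} remains true with $a$ in place of $b$. Writing $a=\frac n2+z$, it becomes
\[
\left(z-\tfrac\omega2\right)^2+z(\delta+\omega-2r)\le\xi n^2 .
\]
By~\eqref{eq:range} we get $z\le\xi n/(2\eps)$. Thus $a\ge b\ge s-\xi n/\eps\ge(\frac12-\alpha)n$ by~\eqref{eq:T}, and $e_G(T,Y)\le2rz+\xi n^2<\alpha n^2$ by~\eqref{eq:closed}. So $G$ is $\alpha$-extremal, again a contradiction.

Hence $|Y|\le\eps n/32$. By~\eqref{eq:T} we have $|W\setminus T|\le\eps n/16$, so $v$ has at least $\eps n/16$ neighbours in $T$ in the graph $D$. Consider the walks $ux_1t_1\dots x_\ell t_\ell$ that alternate between edges of $D$ and of $R$, starting in $D$, and give each the weight $n^{1-2\ell}$. By induction on $i$, the walks with $\ell\le i$ that end at a given $t\in T_i$ have total weight at least $\gamma^{2i-1}$. So if $w_\ell$ counts the walks with $\ell$ edges of $R$ and $t_\ell v\in D$, then
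\[
\sum_{\ell\le k}w_\ell\,n^{-2\ell}\ge\eps\gamma^{2k}/16\,.
\]
Thus $w_\ell\ge2\mu n^{2\ell}$ for some $\ell\le k$. Since $R$ is loopless and $\Delta(R)\le3n$, only $o(n^{2\ell})$ of these walks have a repeated vertex, or one of $u$ and $v$, among $x_1,t_1,\dots,x_\ell,t_\ell$. The others give links.
\end{proof}

\smallskip
\noindent\textbf{Step 3. A smallest $r$-connected subgraph.}
By Claim~\ref{cl:mix} and Lemma~\ref{lem:exist}, the graph $F\cup\Gamma$ has an $r$-factor containing $F$. Add a minimal set of edges of $\Gamma$ that makes it $r$-connected. The added edges are critical and their ends have degree greater than $r$, so they form a forest by Theorem~\ref{thm:mader}.

Let $K$ be an $r$-connected graph on $V$ with $F\subseteq K\subseteq F\cup\Gamma$ and as few edges as possible. We have just seen that $e(K)\le\frac{rn}2+n$, so Claim~\ref{cl:mix} applies to $R=K\setminus F$. Suppose for a contradiction that $K$ is not $r$-regular. By~\eqref{eq:balance}, the surplus $\sum_{x\in W}(d_K(x)-r)$ is even if $W^*=W$, and is the same for both parts otherwise. So there are opposite vertices $x_0,y$ of degree greater than $r$, where $d_K(y)\ge r+2$ if $x_0=y$.

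At most $16/\eps$ vertices have degree greater than $r+\eps n/8$ in $R$. Avoiding these as well as $x_0$ and $y$, we can choose distinct $t_0\in N_R(x_0)$ and $v\in N_R(y)$ in at least $(\eps n/3)^2$ ways. Each such pair is opposite, and we apply Claim~\ref{cl:mix} to it. Take the most frequent length $\ell$ and discard the links that meet $\{x_0,y\}$. We obtain at least $\mu^2n^{2\ell+2}$ sequences
\begin{equation}\label{eq:seq}
(t_0,x_1,t_1,\dots,x_\ell,t_\ell,v)
\end{equation}
of distinct vertices outside $\{x_0,y\}$, in which $x_0t_0,\dots,x_\ell t_\ell$ and $yv$ lie in $R$, while $t_0x_1,\dots,t_{\ell-1}x_\ell$ and $t_\ell v$ lie in $\Gamma\setminus K$.

\smallskip
\noindent\textbf{Step 4. Saving an edge.}
For a sequence~\eqref{eq:seq} put $K_0=K$ and
\[
K_i=K_{i-1}-x_{i-1}t_{i-1}+t_{i-1}x_i\qquad(1\le i\le\ell)\,.
\]
The graph $K_i$ is determined by the entries up to $x_i$, and both $x_i$ and $y$ have degree greater than $r$ in it. If $K_{i-1}$ is $r$-connected and $K_i$ is not, then $(t_{i-1},x_i)$ is $x_{i-1}$-bad in $K_{i-1}$. By Lemma~\ref{lem:move}\ref{it:bad}, the graph $K_\ell$ is therefore $r$-connected for all but at most $\ell n^{2\ell+1}$ sequences.

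When $K_\ell$ is $r$-connected, the minimality of $K$ implies that $(t_\ell,v)$ is blocked in $K_\ell$ with respect to $x_\ell$ and $y$. The vertices $t_\ell$ and $v$ have the same neighbourhoods in $K_\ell$ as in $K$. So by Lemma~\ref{lem:cancel}, all but at most $n^{2\ell}(2n+5n^{3/2})$ of these sequences satisfy
\[
x_\ell\in N_K(t_\ell)\setminus N_K[v]\qquad\text{and}\qquad|N_K(t_\ell)\setminus N_K[v]|\le\sqrt n\,.
\]
But at most $n^{2\ell+3/2}$ sequences do so, as we see by choosing $x_\ell$ last. In total there are $O(\ell n^{2\ell+3/2})$ sequences, fewer than the $\mu^2n^{2\ell+2}$ found in Step~3. Hence $K$ is $r$-regular, which proves Proposition~\ref{prop:linear}.\qed

\section{Almost Complete Case}\label{sec:complete}

It remains to prove Proposition~\ref{prop:complete}. Put $m=n-r$, so that $r\ge16m$. If $m=1$, then $G$ is complete. If $m=2$, then $n$ is even and the complement of $G$ is a matching. Hence $G$ contains the complement of a perfect matching, which is $r$-regular and $r$-connected. So let $m\ge3$.

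Recall that $G$ is $r$-connected. Let $K$ be an $r$-connected spanning subgraph of $G$ with as few edges as possible, and let $Z$ be its set of vertices of degree greater than $r$. Suppose that $Z\ne\emptyset$. By Theorem~\ref{thm:mader}, $K[Z]$ is a forest, so some vertex of $Z$ has at most one neighbour in $Z$. This vertex is non-adjacent to at most $m-2$ other vertices, and thus $|Z|\le m$. Each of the at least $r$ vertices outside $Z$ lies in at least $\lceil m/2\rceil-1\ge m/4$ edges of $G\setminus K$.

We may assume $|Z|\ge2$. Indeed, if $Z=\{x\}$, then $d_K(x)\ge r+2$ by parity. Each $t\in N_K(x)$ lies in an edge $tw$ of $G\setminus K$, and by Lemma~\ref{lem:move}\ref{it:bad} at most $m-2<r$ of these pairs are $x$-bad. We take a pair that is not, and replace $K$ by $K-xt+tw$.

Fix distinct $x,y\in Z$. There are at least $rm/4\ge4m^2$ ordered pairs $(t,v)$ with $tv\in G\setminus K$. At most $2(m-1)$ vertices lie outside $N_K(x)\cap N_K(y)$, and each belongs to at most $2(m-1)$ of these pairs. So at least $4m^2-4(m-1)^2>2(m-2)$ pairs have $t,v\in N_K(x)\cap N_K(y)$. By Lemma~\ref{lem:cancel}\ref{it:adj}, one of them is not blocked. Then $K-xt-yv+tv$ is an $r$-connected spanning subgraph of $G$ with fewer edges than $K$, a contradiction. Hence $K$ is $r$-regular.\qed

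\end{document}
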